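\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantum dark solitons as non-decaying qubits in ring Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An impurity bound to a dark soliton has been proposed as a matter-wave qubit, with a lifetime set by phonon emission and by the quantum diffusion of the soliton. We treat this system without Bogoliubov, rotating-wave or Markov approximations, for $N$ bosons on a ring whose size in healing lengths is fixed. We prove that, in a frame attached to the quantum soliton, the impurity decouples from the gas up to terms of order $N^{-1/2}$. If the qubit is detuned by $\delta$ from all excited levels of the gas, any superposition is stored \emph{for all times} with infidelity at most $C/(\delta^2N)$. The number of resonances to be avoided is bounded independently of $N$. Quantum diffusion of the soliton does not limit the storage time.
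\end{abstract}

\maketitle

\section{Introduction}

A quantum memory is only as good as its isolation from the surrounding medium. Bose-Einstein condensates (BECs) are an attractive medium in this respect, since they are clean and their low-energy excitations are well understood. Impurity atoms immersed in a BEC have therefore been studied as qubits coupled to a tunable reservoir of phonons \cite{recati,cirone}. In those schemes, the impurity is held by an external trap.

Dark solitons \cite{burger,denschlag} allow the condensate itself to supply the trap. Their density notch binds atoms of a second species in ground and excited states \cite{chara,schecter}. Shaukat, Castro and Ter\c{c}as proposed to use two such levels as a qubit \cite{shaukat}. From the Wigner-Weisskopf theory they estimated a lifetime of the order of seconds, and they identified the quantum diffusion of the soliton \cite{dziarmaga}, on a scale of $0.1$ s, as the main limitation. Later work on entanglement and slow sound rests on the same description \cite{revival,entanglement,slow}, and a related qubit has been proposed in dipolar soliton molecules \cite{dipolar}. On the mathematical side, effective impurity Hamiltonians have been derived from the $N$-body problem for uniform condensates \cite{mysliwy,pickl,triay}. Those results do not cover a soliton, which breaks translation symmetry and has a fluctuating position.

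The Wigner-Weisskopf theory needs a reservoir whose level spacing is small compared with the decay rate. For a sound speed of $1$ mm/s and a length of $100$ $\mu$m \cite{shaukat,entanglement}, the phonon modes of a ring are about $60$ s$^{-1}$ apart, which exceeds the predicted rates. One may then hope for inhibited emission, as for an atom in a cavity \cite{kleppner}. However, the cavity is here an interacting quantum fluid. Any number of phonons can be emitted, and the trap itself spreads out in time. An expansion around a soliton at a fixed position cannot decide what happens at long times.

In this paper, we show that the dark-soliton qubit does not decay in the exact many-body dynamics of a ring, in the limit of many atoms per healing length and away from a bounded number of resonances. The finite lifetime of Ref.~\cite{shaukat} is replaced by a fidelity bound, Eq.~(\ref{fidelity}), that is uniform in time. It holds for any mass ratio and includes all multiphonon processes. To our knowledge, this is also the first derivation of the qubit from the microscopic Hamiltonian.

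The presentation runs as follows. In Sec.~II, we introduce the model, the qubit levels and the frame of the soliton. In Sec.~III, we bound the coupling between the qubit and the phonons. The consequences for storage are derived in Sec.~IV, and their scope is discussed in Sec.~V. Three auxiliary facts about the gas without impurity are proved in the Appendices. They are quantitative forms of the familiar correspondence between solitons and lowest states of given momentum \cite{lieb,kanamoto,sato}, and we claim no priority for them.

\section{Many-body Hamiltonian and the dark-soliton qubit}

We consider $N$ bosons of mass $m$ and one impurity on a ring of length $L$, with mean density $n_0=N/L$. The boson-boson and boson-impurity couplings are $g_{11}>0$ and $g_{12}=g\,g_{11}>0$. We set $\hbar=m=g_{11}n_0=1$, so that the healing length is $\xi=1$ and $g_{11}=L/N$. The impurity mass is $M$. In the frame moving at $v=\pi/L$, the Hamiltonian reads
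\begin{equation}
H=H_B+\frac{(p-Mv)^2}{2M}+g\hat\rho(X),\qquad
H_B=\sum_{j=1}^N\frac{p_j^2}{2}+\frac LN\sum_{i<j}\delta(x_i-x_j).
\label{H}
\end{equation}
Here $p=-i\partial_X$, $p_j=-i\partial_j-v$, all wavefunctions are periodic, and
\[
\hat\rho(X)=\frac LN\sum_j\delta(X-x_j)=\sum_{q\in2\pi\mathbb Z/L}\hat\rho_qe^{iqX},\qquad
\hat\rho_q=\frac1N\sum_je^{-iqx_j}.
\]
The momentum of the gas is $P=\sum_jp_j$. The total momentum $P+p$ is conserved, and $H$ differs from the laboratory Hamiltonian only by a function of it. A black soliton has laboratory momentum $\pi n_0$, that is, $P\simeq0$. We work in the sectors
\begin{equation}
|P+p|\le B\sqrt N,
\label{sector}
\end{equation}
where $B$ is an arbitrary constant. This accommodates the momentum spread of a localized soliton. We keep $L$ fixed and take $N$ large, so that $n_0\xi=N/L\gg1$. The symbols $C$ and $c$ denote positive constants that may depend on $L$, $M$, $B$ and on a compact range of $g$, but never on $N$ or on time.

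At the mean-field level, all bosons occupy an orbital $e^{ivx}\psi(x)$ with $\psi(x+L)=-\psi(x)$. Its energy, norm and momentum per particle are
\[
\mathcal E=\tfrac12\overline{|\psi'|^2}+\tfrac12\overline{|\psi|^4},\qquad
\mathcal M=\overline{|\psi|^2},\qquad
\mathcal P={\rm Im}\,\overline{\psi^*\psi'} .
\]
The bar is the average over the ring, which we also use to define norms of one-particle functions. The black soliton is the real antiperiodic solution of
\begin{equation}
-\tfrac12u''+u^3=\lambda u,\qquad \overline{u^2}=1,\qquad u(0)=0,\qquad u>0\ \text{on}\ (0,L).
\end{equation}
It is a rescaled Jacobi function sn, and it tends to $\tanh x$ as $L\to\infty$. The density $u^2=\sum_q\rho_qe^{iqx}$ is even and increases on $[0,L/2]$. Its coefficient at $q_1=2\pi/L$, which we call $\rho_1$, is therefore negative.

At a distance $y$ from the soliton, the impurity is governed by
\begin{equation}
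h=\frac{(p-Mv)^2}{2M}+g\,u^2(y),\qquad h\varphi_n=e_n\varphi_n,\qquad e_0\le e_1\le\dots
\end{equation}
For a long ring this becomes the P\"oschl-Teller problem \cite{landau}, with bound levels
\begin{equation}
e_n\to g-\frac{(\nu-n)^2}{2M},\qquad \nu(\nu+1)=2Mg,\qquad 0\le n<\nu .
\end{equation}
Exactly two levels are bound when $1<\nu\le2$, that is, $1<Mg\le3$. This corrects the window $1/3\le\nu<4/5$ of Refs.~\cite{shaukat,entanglement}: for $\nu\le1$, the function $\varphi_1\propto{\rm sech}^{\nu-1}y\,\tanh y$ is not normalizable. The qubit frequency is $\omega_0=e_1-e_0\to(2\nu-1)/2M$.

We fix a compact interval $I$ of couplings inside $1<Mg<3$, and a ring such that
\begin{equation}
e_0<e_1<e_2,\qquad d\omega_0/dg>0\qquad\text{for all }g\in I.
\label{ring}
\end{equation}
Every sufficiently long ring qualifies, because $e_2\to g$ and, by the Hellmann-Feynman formula, $d\omega_0/dg\to2/(2\nu+1)$.

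The quantum soliton has no definite position. In the spirit of collective coordinates \cite{gervais,dziarmaga}, we define its position $Z(x_1,\dots,x_N)$ from the first harmonic $\hat\rho_1\equiv\hat\rho_{q_1}$ of the density, and measure the impurity position from it:
\begin{equation}
\hat\rho_1=-|\hat\rho_1|e^{-iq_1Z},\qquad
(U\Phi)(x_1,\dots,x_N,X)=\Phi(x_1,\dots,x_N,X-Z).
\end{equation}
Since $\hat\rho_1\ne0$ almost everywhere, $U$ is exactly unitary. A common translation of all particles leaves $X-Z$ unchanged, so $(P+p)U=UP$. We shall compare $H$, at a given total momentum, with the decoupled Hamiltonian
\begin{equation}
H_0=H_B+h
\end{equation}
at the same value of $P$. Note that $H_0$ retains all interactions among the phonons.

\section{Qubit-phonon decoupling}

The impurity feels the phonons in two ways. They deform the well, and they shake its center. These effects are measured by
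\begin{equation}
D=\Big(\sum_q\frac{|\hat\rho_q-\rho_qe^{-iqZ}|^2}{1+q^2}\Big)^{1/2},\qquad
\hat\jmath=\frac1{2N}\sum_j\{e^{-iq_1x_j},p_j\}.
\end{equation}
The first is the distance from $\hat\rho$ to $u^2(\cdot-Z)$ in the Sobolev norm $H^{-1}$, and the second is a harmonic of the current. In Appendix~B we prove that, for suitable constants $\Lambda$ and $C_0$,
\begin{equation}
\mathcal A\equiv H_B-N\mathcal E(u)+\frac{\Lambda P^2}{N}+C_0\ge1,\qquad
\|D\Psi\|^2+\|\hat\jmath\Psi\|^2+\|\hat\jmath^\dagger\Psi\|^2\le\frac CN\langle\Psi|\mathcal A|\Psi\rangle
\label{rigid}
\end{equation}
for every $N$-boson state $\Psi$ of finite energy.

We first fix the origin of energies at $E_*=N\mathcal E(u)-C_1$. In the sectors (\ref{sector}) we have $P^2\le2B^2N+2p^2$, and the impurity potential is nonnegative. For $C_1$ and $N$ large enough, it follows that
\begin{equation}
H-E_*\ge\mathcal A+\frac{p^2}{8M},\qquad H_0-E_*\ge\mathcal A+h .
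\label{lower}
\end{equation}
The resolvents $R=(H-E_*)^{-1}$ and $R_0=(H_0-E_*)^{-1}$ thus lie between $0$ and $1$. Since $\mathcal A$, $h$ and $H_0$ commute, we also have
\begin{equation}
(H_0-E_*)^2\ge\mathcal A(1+2h)\ge c\,\mathcal A\,(1+p^2).
\label{square}
\end{equation}

The position $Z$ is singular where $\hat\rho_1=0$. Let $\chi\in[0,1]$ be a smooth function of $|\hat\rho_1|$ that vanishes below $|\rho_1|/4$ and equals one above $|\rho_1|/2$. Then $1-\chi\le CD$, and Eqs.~(\ref{rigid}) and (\ref{lower}) give
\begin{equation}
\|(1-\chi)R\|+\|(1-\chi)R_0\|\le CN^{-1/2}.
\label{cut}
\end{equation}
On the component $\Phi_p$ with impurity momentum $p$, the map $\chi U$ multiplies by $f_p=\chi e^{-ipZ}$. This is a smooth function of $\hat\rho_1$ and $\hat\rho_1^*$, with first and second derivatives bounded by $C(1+|p|)$ and $C(1+p^2)$. It commutes with the contact interaction. Using $\partial_j\hat\rho_1=-iq_1e^{-iq_1x_j}/N$, we find
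\[
[H_B,f_p]=-q_1\frac{\partial f_p}{\partial\hat\rho_1}\,\hat\jmath+q_1\frac{\partial f_p}{\partial\hat\rho_1^*}\,\hat\jmath^\dagger+O\Big(\frac{1+p^2}{N}\Big),
\]
where the last term is a bounded multiplication operator. Therefore
\begin{equation}
\|[H_B,f_p]\Psi\|\le C\frac{1+|p|}{\sqrt N}\|\mathcal A^{1/2}\Psi\|+C\frac{1+p^2}{N}\|\Psi\|.
\label{comm}
\end{equation}

For $\Theta$ and $\Phi$ in the domains of $H$ and $H_0$, the whole qubit-phonon interaction is contained in the quadratic form
\begin{equation}
\langle\Theta|(H\chi U-\chi UH_0)\Phi\rangle=\sum_p\langle\Theta_p|[H_B,f_p]\Phi_p\rangle
+g\langle\Theta|\chi\,[\hat\rho(X)-u^2(X-Z)]\,U\Phi\rangle .
\label{form}
\end{equation}
The first term is controlled by Eq.~(\ref{comm}). In the second, we integrate over $X$ at fixed boson positions. The Sobolev space $H^1$ is an algebra in one dimension, so this integral is at most $CD\|\Theta\|_{H^1}\|\Phi\|_{H^1}$, with norms taken in the impurity coordinate. We then apply the Cauchy-Schwarz inequality in the boson positions, followed by Eq.~(\ref{rigid}). Altogether, the modulus of (\ref{form}) is at most
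\[
\frac C{\sqrt N}\|(1+p^2)^{1/2}\Theta\|\,\|\mathcal A^{1/2}(1+p^2)^{1/2}\Phi\|
\le\frac C{\sqrt N}\|(H-E_*)\Theta\|\,\|(H_0-E_*)\Phi\|,
\]
where we used Eqs.~(\ref{lower}) and (\ref{square}). This says that $\|\chi UR_0-R\chi U\|\le CN^{-1/2}$. Removing the cutoff with Eq.~(\ref{cut}), we arrive at our first result: \emph{in every sector (\ref{sector}), for all sufficiently large $N$,}
\begin{equation}
\big\|U^\dagger(H-E_*)^{-1}U-(H_B+h-E_*)^{-1}\big\|\le\frac C{\sqrt N}.
\label{resolvent}
\end{equation}

For this to be informative, the lowest energy $E_P$ of $H_B$ at momentum $P$ must lie within a constant of $E_*$. The product state $u^{\otimes N}$, in which all bosons occupy the soliton orbital, has $\langle H_B\rangle\le N\mathcal E(u)$ and $\langle P^2\rangle=N\overline{u'^2}$. Hence, in some sector $P'$, the lowest state $\Psi$ has $\langle\mathcal A\rangle+P'^2/N\le C$. With $p=P'-P$, the trial state $f_p\Psi$ has momentum $P$ and norm $1-O(1/N)$. By Eq.~(\ref{comm}), its energy exceeds $E_{P'}$ by at most $C$. Thus
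\begin{equation}
1\le E_P-E_*\le C\qquad\text{for }|P|\le B\sqrt N.
\label{yrast}
\end{equation}

\section{Absence of spontaneous decay of the dark-soliton qubit}

Let $E_P+\Delta_a$, with $0=\Delta_0\le\Delta_1\le\dots$, be the exact levels of the gas at momentum $P$. They include all multiphonon states, and they do not depend on $g$. In Appendix~C we show that
\begin{equation}
\Delta_1\ge c_0/L,\qquad \#\{a:\Delta_a\le E\}\le C(E)
\label{count}
\end{equation}
for any fixed $E$ and large $N$, with $c_0$ and $C(E)$ independent of $N$ and $P$. In particular, the lowest state $Y_P$ is unique. It is the quantum soliton without phonons. We define the detuning of the qubit as
\begin{equation}
\delta=\min\Big(1,\ \min_{a\ge1}|\omega_0-\Delta_a|\Big).
\end{equation}

The levels of $H_0$ are $E_P+\Delta_a+e_n$. By Eqs.~(\ref{ring}) and (\ref{count}), the levels $E_P+e_0$ and $E_P+e_1$ lie at a distance at least $c\delta$ from all others. By Eq.~(\ref{yrast}), the same holds for the corresponding eigenvalues $\mu_0,\mu_1$ of $R_0$.

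Suppose that $\delta\sqrt N$ exceeds a large enough constant. Equation~(\ref{resolvent}) and the min-max principle then show that $U^\dagger RU$ has exactly one eigenvalue within $CN^{-1/2}$ of $\mu_n$, and that the others remain at a distance $c\delta/2$. Moreover, $\|(U^\dagger RU-\mu_n)Y_P\otimes\varphi_n\|\le CN^{-1/2}$. Expanding $Y_P\otimes\varphi_n$ in eigenvectors of $U^\dagger RU$, we conclude that $H$ has two exact eigenstates $\Psi_0,\Psi_1$, separated by a frequency $\omega_N$, with
\begin{equation}
\|\Psi_n-U(Y_P\otimes\varphi_n)\|\le\frac C{\delta\sqrt N},\qquad |\omega_N-\omega_0|\le\frac C{\sqrt N}.
\label{eigen}
\end{equation}

We now store an arbitrary qubit state $\alpha\varphi_0+\beta\varphi_1$, and compare its evolution with the ideal precession
\[
|\Xi(t)\rangle=U\big[Y_P\otimes(\alpha\varphi_0+\beta e^{-i\omega_Nt}\varphi_1)\big].
\]
At every time, $|\Xi(t)\rangle$ is within $C/(\delta\sqrt N)$ of $\alpha\Psi_0+\beta e^{-i\omega_Nt}\Psi_1$. The latter solves the many-body Schr\"odinger equation up to a global phase, so the error does not accumulate. This gives our main result: \emph{for every $g\in I$, every sector (\ref{sector}), every qubit state and all sufficiently large $N$,}
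\begin{equation}
\sup_{t\in\mathbb R}\Big[1-\big|\langle\Xi(t)|e^{-iHt}|\Xi(0)\rangle\big|^2\Big]\le\frac C{\delta^2N}.
\label{fidelity}
\end{equation}
If $\delta\sqrt N$ is below the constant required above, we set $\omega_N=\omega_0$, and the bound holds trivially after enlarging $C$.

The resonances are easy to avoid. Only a bounded number of the $\Delta_a$ lie near $\omega_0$, and $d\omega_0/dg\ge c$. The couplings with $\delta<\delta_0$ therefore fill a subset of $I$ of length at most $C\delta_0$. Even for a coupling drawn at random from $I$, the mean of the left side of Eq.~(\ref{fidelity}) is at most $CN^{-1/2}$. For an impurity so heavy that $\omega_0<c_0/L$, there is no resonance at all.

The states $\Psi_n$ have a definite total momentum, so their laboratory density is uniform. In the language of Ref.~\cite{shaukat}, the soliton has completely evaporated. Nevertheless, Eq.~(\ref{rigid}) shows that the notch is present in almost every configuration, and the impurity follows it.

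A localized soliton can be built as a wave packet $\sum_Pc_PY_P$ \cite{sato}, which we take to be supported in the sectors (\ref{sector}). Its components precess at slightly different frequencies $\omega_N$. Since momentum is conserved, an echo undoes this dephasing. Let $S$ be an ideal pulse that swaps $\varphi_0$ and $\varphi_1$ in the soliton frame. By Eq.~(\ref{eigen}), in each sector $Se^{-iHt}Se^{-iHt}$ multiplies both qubit states by the same phase, up to an error $C/(\delta\sqrt N)$. Summing over the orthogonal sectors, the qubit is recovered after any time, with an infidelity at most $CN^{-1/2}$ on average over $I$.

We finally allow phonons to be present from the start. Let the gas be in any state, pure or mixed and independent of $g$, with
\begin{equation}
\langle H_B\rangle\le N\mathcal E(u)+B_0,\qquad\langle P^2\rangle\le B_0N,
\label{initial}
\end{equation}
for some fixed $B_0$. Let the impurity start in $\varphi_n$ in the soliton frame, with $n=0$ or $1$, and let $W_n(t)$ be the probability of finding it there at time $t$. Then \emph{the populations are conserved for all times, for most couplings:}
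\begin{equation}
\lim_{N\to\infty}\int_Idg\,\sup_{t\in\mathbb R}\,[1-W_n(t)]=0 .
\label{population}
\end{equation}
This covers the mean-field initial state $u^{\otimes N}\varphi_n(X)$, which differs from $U(u^{\otimes N}\otimes\varphi_n)$ by $O(N^{-1/2})$ in norm.

To prove Eq.~(\ref{population}), we keep only the part of the initial state with $|P|\le B\sqrt N$ and $\mathcal A\le B$. By Eq.~(\ref{initial}), the discarded weight tends to zero as $B\to\infty$, uniformly in $N$. Different sectors contribute additively to $W_n$, so we may fix $P$. Let $\Pi$ project on the retained eigenstates of $H_0$. Let $\delta'\le1$ be a lower bound on the distance from their levels to any level with a different impurity index. We denote by $\Pi'$ the spectral projector of $U^\dagger HU$ on the $\delta'/3$ neighborhood of the retained levels, and by $\Pi''$ that of $H_0$ on their $2\delta'/3$ neighborhood. All three have bounded rank, by Eqs.~(\ref{resolvent}) and (\ref{count}). Applying Eq.~(\ref{resolvent}) to each eigenvector as before, we obtain
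\[
\|(1-\Pi')\Pi\|+\|(1-\Pi'')\Pi'\|\le\frac{C}{\delta'\sqrt N}.
\]
Now $\Pi'$ commutes with the evolution, and every state in the range of $\Pi''$ has the impurity in $\varphi_n$. The leakage probability is thus at most $C/(\delta'^2N)$ at all times.

The separation by $\delta'$ fails only if one of boundedly many differences $e_{n'}(g)-e_n(g)$ is within $\delta'$ of one of boundedly many numbers $\Delta_a-\Delta_b$. The eigenvalues of $h$ are simple, except for integer $M$, where they are simple within each parity class. They therefore form analytic branches in $g>0$. As $g\to\infty$, these branches approach distinct oscillator levels of the well, so no difference between them is constant. Consequently, the excluded set of couplings has a length that vanishes with $\delta'$, uniformly in $N$ and $P$. Averaging over $P$, and taking $N\to\infty$, $\delta'\to0$ and $B\to\infty$ in this order, we obtain Eq.~(\ref{population}).

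\section{Conclusion}

We have shown that an impurity in a quantum dark soliton on a ring forms a qubit whose two levels are, up to an error of order $N^{-1/2}$, exact eigenstates of the many-body Hamiltonian. At fixed detuning from the levels of the gas, the infidelity stays of order $1/N$ at most, however long one waits. Neither multiphonon emission nor the delocalization of the soliton sets a lifetime. The mass ratio is arbitrary and the internal states of the atoms play no role. The only tuning required is to move $g_{12}$ off a bounded number of resonances, which are given by the Bethe equations of the gas alone.

The result has definite limits. It concerns an isolated one-dimensional ring at fixed $L/\xi$ and large $n_0\xi$. Our constants depend on $L/\xi$ and are not explicit, and the number of resonances grows quickly with it. We therefore give no threshold value of $N$ for a particular experiment. We make no claim about an infinite condensate at fixed $n_0\xi$, where the phonons form a true continuum. When phonons are initially present, we have proved the conservation of populations, but not of the relative phase. Within these limits, the storage time of a dark-soliton qubit is set by effects external to the model, such as atom loss and trap imperfections.

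\appendix

\section{Stiffness of the mean-field soliton}

Let $\mathcal O$ be the set of translates of $u$, multiplied by arbitrary phases. We show that, for $\Lambda$ large enough and all antiperiodic $\psi$,
\begin{equation}
F(\psi)\equiv\mathcal E-\mathcal E(u)-\lambda(\mathcal M-1)+\Lambda\big[(\mathcal M-1)^2+\mathcal P^2\big]\ge c\,{\rm dist}_{H^1}(\psi,\mathcal O)^2 .
\label{coercive}
\end{equation}
Local stability of these waves was studied in Ref.~\cite{gallay}, and their global minimality was observed numerically in Ref.~\cite{glt}. We write $L_-=-\frac12\partial^2+u^2-\lambda$ and $L_+=L_-+2u^2$. Since $u>0$ on $(0,L)$ and $L_-u=0$, the form of $L_-$ is nonnegative on functions vanishing at $x=0$, and it vanishes there only on multiples of $u$.

\emph{Global minimum.} By the direct method, $\mathcal E$ has a minimizer $\psi$ with $\mathcal M=1$ and $\mathcal P=0$. If $\psi$ has a zero, we translate it to the origin. The identity
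\[
\mathcal E(\psi)-\mathcal E(u)=\langle\psi,L_-\psi\rangle+\tfrac12\overline{(|\psi|^2-u^2)^2}
\]
then gives $\psi\in\mathcal O$.

Suppose instead that $\psi=\sqrt s\,e^{i\theta}$ has no zero. Then $\int_0^L\theta'dx$ is an odd multiple of $\pi$. The density $s$ is not constant, since otherwise $\mathcal P\neq0$. The two constraints are thus independent at $\psi$, and the Euler-Lagrange equation integrates to
\[
\theta'=\frac Js-J,\qquad s'^2=4V(s),\qquad V(s)=(s-s_1)(s-s_2)(s-s_3),\qquad J^2=s_1s_2s_3 .
\]
The constant in $\theta'$ is fixed by $\mathcal P=0$, and $s$ oscillates between $s_1$ and $s_2$, with $0<s_1<1<s_2<s_3$. Its minimal period is $L$. Indeed, if it were $L/j$ with $j\ge2$, replacing $s(x)$ and $\theta'(x)$ by $s(x/j)$ and $\theta'(x/j)$ would lower $\mathcal E$ and preserve all constraints. Hence $\int_{s_1}^{s_2}ds/\sqrt V=L$. For $\zeta<s_1$, Cauchy's formula around the two cuts gives
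\[
\frac\pi{\sqrt{-V(\zeta)}}=\int_{s_1}^{s_2}\frac{ds}{(s-\zeta)\sqrt V}-\int_{s_3}^\infty\frac{ds}{(s-\zeta)\sqrt V}.
\]
The limit $\zeta\to-\infty$ shows that $\int_{s_3}^\infty ds/\sqrt V=L$. At $\zeta=0$ we then obtain $\int_0^Ldx/s<\pi/|J|+L$. Since also $\int_0^Ldx/s\ge L$, we get $|\int_0^L\theta'dx|<\pi$, a contradiction. The set of minimizers is therefore $\mathcal O$.

\emph{Second variation.} For $\psi=u+a+ib$, the quadratic part of $\mathcal E-\lambda\mathcal M$ is $\langle a,L_+a\rangle+\langle b,L_-b\rangle$. Odd functions vanish at $0$, so $L_+>0$ on them. Even antiperiodic functions vanish at $\pm L/2$, and $u'$ is a zero mode of $L_+$ that is positive between these points. Thus $L_+\ge0$, with kernel spanned by $u'$.

For $L_-$, we set $b_0=u'+u\int_0^x(1-u^2)\,dx'$. Direct differentiation and an integration by parts give
\[
L_-b_0=-u',\qquad\langle b_0,L_-b_0\rangle=-\overline{u'^2}-\tfrac12\overline{(u^2-1)^2}<0 .
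\]
The linearized momentum constraint is $\langle u',b\rangle=0$. Given such a $b$, we choose $\tau$ so that $b+\tau b_0$ vanishes at the origin. Then $0\le\langle b,L_-b\rangle+\tau^2\langle b_0,L_-b_0\rangle$, so $\langle b,L_-b\rangle>0$ unless $b\propto u$.

The quadratic form is therefore positive on the linearized constraints, modulo the tangent space of $\mathcal O$. It is a compact perturbation of a multiple of the squared $H^1$ norm. Adding a large multiple of the squared constraints makes it coercive transversally to $\mathcal O$. This proves Eq.~(\ref{coercive}) in a neighborhood of $\mathcal O$, which need not shrink as $\Lambda$ grows.

Outside this neighborhood, $F\ge c$ for large $\Lambda$. Otherwise there would be a sequence with $\Lambda\to\infty$ and $\limsup F\le0$. It would be bounded in $H^1$ and minimizing for the constrained problem, so a subsequence would converge to $\mathcal O$. Finally, $\overline{|\psi|^4}\ge\mathcal M^2$ gives $F\ge c\|\psi\|_{H^1}^2-C$, which completes the proof.

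\section{Fluctuations of the quantum soliton}

Here we prove Eq.~(\ref{rigid}). We use a coherent-state substitution for finitely many modes, as in Ref.~\cite{lsy}. The modes $a_k$ have $k\in(2\mathbb Z+1)\pi/L$. We call the $d$ modes with $|k|<Q$ low, and the others high. The cutoff $Q\ge1$ is chosen below, independently of $N$.

For each low mode we add an auxiliary oscillator $c_k$ in its vacuum, and set $z_k=(a_k+c_k^\dagger)/\sqrt N$. The $z_k$ and $z_k^\dagger$ commute with each other and with the high modes, so we may treat $z=\sum_kz_ke^{ikx}$ as a random classical field. At each value of $z$, the high modes contain at most $N$ atoms.

Let $\hat\psi=\sqrt Nz+\sum_{\rm high}a_ke^{ikx}$, and let $\hat N_z$ and $\hat P_z$ be its number and momentum operators. We define
\[
\hat F=\tfrac12\overline{\hat\psi'^\dagger\hat\psi'}+\frac1{2N}\overline{\hat\psi^{\dagger2}\hat\psi^2}-N\mathcal E(u)-\lambda(\hat N_z-N)+\frac\Lambda N\big[(\hat N_z-N)^2+\hat P_z^2\big].
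\]
Averages of polynomials in $z$ are antinormally ordered averages of the $a_k$. In an $N$-boson state, reordering adds $\sum_{\rm low}k^2/2$ to the kinetic energy, $2d+d^2/N$ to the interaction, and $d$ to the particle number. It also gives $\langle(\hat N_z-N)^2\rangle\le N+d+d^2$ and $\langle\hat P_z^2\rangle\le\langle P^2\rangle+Q^2(N+d)$. Hence
\begin{equation}
\langle\hat F\rangle\le\langle H_B-N\mathcal E(u)+\Lambda P^2/N\rangle+C .
\label{upper}
\end{equation}

\emph{Lower bound at fixed $z$.} We choose measurably an element $u_z\in\mathcal O$ whose low part is closest to $z$ in $H^1$, and call this distance $r$. Let $\psi$ be $z$ plus the high part of $u_z$. Then ${\rm dist}_{H^1}(\psi,\mathcal O)=\|\psi-u_z\|_{H^1}=r$. We write $\hat\psi=\sqrt N\psi+b$, where $b$ contains high modes only, and set $N_b=\sum b_k^\dagger b_k$ and $T_b=\sum k^2b_k^\dagger b_k\ge Q^2N_b$. We claim that
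\begin{equation}
\hat F\ge c\,(Nr^2+T_b)-C .
\label{fiber}
\end{equation}
In its proof, $r_0$ and the constants multiplying inverse powers of $Q$ are independent of $Q$.

Suppose first that $\|z\|_{H^1}>r_0$. We drop the quartic term and $\hat P_z^2$, and use $(\hat N_z-N)^2\ge N^2(\|z\|^2-1)_+^2$. For $Q^2\ge4\lambda$ this gives
\[
\hat F\ge cN\|z\|_{H^1}^2-CN+\tfrac14\sum_{\rm high}k^2a_k^\dagger a_k .
\]
Since $r\le\|z\|_{H^1}+C$ and $T_b\le2\sum_{\rm high}k^2a_k^\dagger a_k+CN$, Eq.~(\ref{fiber}) follows for large $r_0$.

If $\|z\|_{H^1}\le r_0$, then $\psi$ is bounded in $H^1$, and hence pointwise. We bound each of the three squares in $\hat F$ from below by its tangent, $\mathcal X^\dagger\mathcal X\ge\eta^*\mathcal X+\eta\mathcal X^\dagger-|\eta|^2$. Here $\mathcal X$ is $\hat\psi^2$, $\hat N_z-N$ or $\hat P_z$, and $\eta$ is its value at $b=0$. With $2{\rm Re}\,\mathcal X=\mathcal X+\mathcal X^\dagger$, we obtain
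\[
\hat F\ge NF(\psi)+2\sqrt N\,{\rm Re}\,\overline{\sigma^*b}+\sum_{\rm high}\Big[\frac{k^2}2-\lambda+2\Lambda(\mathcal M-1+k\mathcal P)\Big]b_k^\dagger b_k+{\rm Re}\,\overline{\psi^{*2}b^2},
\]
where $\mathcal M$ and $\mathcal P$ are evaluated at $\psi$. The equation for $u_z$ reduces the linear coefficient to
\[
\sigma=|\psi|^2\psi-|u_z|^2u_z+2\Lambda(\mathcal M-1)u_z-2i\Lambda\mathcal Pu_z',\qquad\|\sigma\|\le Cr .
\]
The first term is at least $cNr^2$, by Eq.~(\ref{coercive}). The second is at least $-(C/Q)(Nr^2+T_b)$, and the third is at least $(1/2-C/Q)T_b$. For the pairing term, the Cauchy-Schwarz inequality gives, in any normalized state,
\[
\big|\langle\overline{\psi^{*2}b^2}\rangle\big|\le\|\psi^2\|\,\langle N_b+1\rangle^{1/2}\sum_{\rm high}\langle b_k^\dagger b_k\rangle^{1/2}\le CQ^{-1/2}\langle T_b+1\rangle,
\]
because $\sum_{\rm high}k^{-2}\le C/Q$. Fixing $Q$ large enough proves Eq.~(\ref{fiber}). Together with Eq.~(\ref{upper}), this shows that $\mathcal A\ge1$ for suitable $C_0$, and that
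\begin{equation}
\langle Nr^2+T_b\rangle\le C\langle\mathcal A\rangle .
\label{tight}
\end{equation}

\emph{One-body observables.} Let $O$ be a one-particle operator with $\|Of\|,\|O^\dagger f\|\le C\|f\|_{H^1}$, and let $\hat O=N^{-1}\sum_jO_j$. On the auxiliary vacuum,
\[
N^{-1}\overline{\hat\psi^\dagger O\hat\psi}-\hat O=N^{-1}\sum_{k\ \rm low}\big[a^\dagger(Oe^{ikx})\,c_k^\dagger+O_{kk}\big],
\]
where $a^\dagger(f)$ creates an atom in the orbital $f$. On a normalized state, the squared norm of this difference is at most $C/N$.

At fixed $z$, we now expand $N^{-1}\overline{\hat\psi^\dagger O\hat\psi}-\langle u_z,Ou_z\rangle$ in powers of $b$. The squared norms of the terms of order zero, one and two are bounded by constants times
\[
r^2+r^4,\qquad\frac{1+r^2}N\langle N_b+1\rangle,\qquad\frac1{N^2}\Big(\langle T_b\rangle+\sum_kk^2\langle b_k^\dagger N_bb_k\rangle\Big).
\]
On vectors with at most $N$ atoms, the form of $N_b$ is at most $CN$, and each $b_k$ preserves this class of vectors. The last two bounds are thus at most $C(r^2+\langle T_b+1\rangle/N)$. Moreover, $r^4\le Cr^2+C(\|z\|^2-1)_+^2$, and the mean of the last term is at most $C\langle(\hat N_z/N-1)^2\rangle\le C/N$. With Eq.~(\ref{tight}), we obtain
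\begin{equation}
\big\|(\hat O-\langle u_z,Ou_z\rangle)\Psi\big\|^2\le\frac CN\langle\Psi|\mathcal A|\Psi\rangle .
\label{onebody}
\end{equation}
The elements of $\mathcal O$ carry no current, so this proves the bounds on $\hat\jmath$ and $\hat\jmath^\dagger$. For $O=e^{-iqx}$, the constant is independent of $q$, and $\langle u_z,Ou_z\rangle=\rho_qe^{-iqZ_z}$, where $Z_z$ is the center of $u_z$.

\emph{The distance $D$.} For $\zeta\in\mathbb C$, let $x_\zeta$ be such that $\rho_1e^{-iq_1x_\zeta}$ is a point of the circle of radius $|\rho_1|$ closest to $\zeta$. Since $q\rho_q$ is bounded, for every $x_0$ and $q$ we have
\begin{equation}
|\rho_q|\,|e^{-iqx_0}-e^{-iqx_\zeta}|\le C\,|\rho_1e^{-iq_1x_0}-\zeta| .
\label{nearest}
\end{equation}
Taking $\zeta=\hat\rho_1$ shows that $D\le C\|\hat\rho-u^2(\cdot-x_0)\|_{H^{-1}}$ for every $x_0$.

Let $\vartheta$ be a real smooth function supported in the unit disc, with $\int\vartheta^2d^2\zeta=1$. We set $\Psi_\zeta=\sqrt N\,\vartheta(\sqrt N(\hat\rho_1-\zeta))\Psi$. Since $|\partial_j\hat\rho_1|=q_1/N$, the standard localization formula for the kinetic energy and for $P^2/N$ gives
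\[
\int d^2\zeta\,\langle\Psi_\zeta|\mathcal A|\Psi_\zeta\rangle\le\langle\Psi|\mathcal A|\Psi\rangle+C\|\Psi\|^2 .
\]
On $\Psi_\zeta$ we have $|\hat\rho_1-\zeta|\le N^{-1/2}$. We apply Eq.~(\ref{onebody}) to $\Psi_\zeta$, both at $q_1$ and at $q$, and use Eq.~(\ref{nearest}) with $x_0=Z_z$. This yields
\[
\|(\hat\rho_q-\rho_qe^{-iqx_\zeta})\Psi_\zeta\|^2\le\frac CN\langle\Psi_\zeta|\mathcal A|\Psi_\zeta\rangle,
\]
uniformly in $q$ and $\zeta$. Summing over $q$ with weights $(1+q^2)^{-1}$ and integrating over $\zeta$ proves the bound on $D$.

\section{Levels of the gas}

Here we prove Eq.~(\ref{count}). Let $\gamma=L/N\le1$. A complete set of eigenstates of $H_B$ is labeled by integers $n_1\le\dots\le n_N$, through the Bethe equations \cite{ll,dorlas}
\[
Lk_j+\sum_l\theta(k_j-k_l)=2\pi\Big(n_j+j-\frac{N+1}2\Big),\qquad\theta(k)=2\arctan(k/\gamma).
\]
The solution is unique, strictly ordered and smooth also for real ordered $n_j$ \cite{yang}. The sector is fixed by $K=\sum_jn_j=N/2+PL/2\pi$, which lies in $[N/3,2N/3]$ for large $N$. Up to a constant in each sector, the energy is $E=\frac12\sum_jk_j^2$. Differentiating, we find
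\[
dE=2\pi\sum_jw_j\,dn_j,\qquad Lw_j+\sum_l\theta'(k_j-k_l)(w_j-w_l)=k_j .
\]

\emph{The $w_j$ increase with $j$.} We multiply $\theta'$ by $\tau\in[0,1]$ in the last equation, at fixed $k_j$, and interpolate its solution by
\[
w(k)=\frac{k+\tau\sum_l\theta'(k-k_l)w_l}{L+\tau\sum_l\theta'(k-k_l)} .
\]
Then $[L+\tau\sum_l\theta'(k-k_l)]\,w'(k)=1+\tau\sum_l\theta''(k-k_l)[w_l-w(k)]$. If $w$ is nondecreasing, every term of the last sum is nonnegative, so $w'\ge(L+2N/\gamma)^{-1}$. Since $w'$ is continuous in $\tau$, uniformly in $k$, monotonicity propagates from $\tau=0$ to $\tau=1$. Summation by parts along a straight segment now shows that $E(n)\ge E(n')$ whenever $n$ majorizes $n'$.

\emph{The roots are at least $1/N$ apart.} Let $\epsilon$ be the smallest spacing. We subtract the equations of the two closest roots. Because $\theta$ is odd and concave for $k>0$, the sums on each side of them are bounded by telescoping sums, and $2\pi\le L\epsilon+2\theta(N\epsilon)$. Equivalently, $L\epsilon\ge4\arctan(\gamma/N\epsilon)$. If $\epsilon<1/N$, this would give $\gamma>4\arctan\gamma$, which is false.

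\emph{The $w_j$ spread over any long block.} Take a block $a\le j\le b$ of $\ell\ge N/12$ indices, and set $\Omega=w_b-w_a$. Let $\bar k$ be the mean root of the block, $f_j=k_j-\bar k$ and $\Sigma=\sum_{j=a}^bf_j^2$. The spacing bound gives $\Sigma\ge\ell(\ell^2-1)/12N^2\ge cN$. Multiplying the equation for $w_j$ by $f_j$ and summing over the block, we obtain
\[
\Sigma=L\sum_jf_jw_j+\sum_{i<j}\theta'(k_j-k_i)(k_j-k_i)(w_j-w_i)+\sum_{l\notin[a,b]}\sum_jf_j\,\theta'(k_j-k_l)(w_j-w_l),
\]
with $i$ and $j$ in the block. The first term is at most $L\Omega\sqrt{N\Sigma}$. In the second, $\theta'(k_j-k_i)(k_j-k_i)\le2L/(j-i)$ and $\sum_i(w_{i+s}-w_i)\le s\Omega$ for each $s\geq1$, so it is at most $2LN\Omega$.

In the third term, for $l<a$, we split $w_j-w_l=(w_a-w_l)+(w_j-w_a)$. The first piece contributes a nonpositive amount, because $f_j$ increases and sums to zero while $\theta'(k_j-k_l)$ decreases. The second contributes at most $2\gamma\ell\,\Omega/(\bar k-k_a)\le8L\Omega$. The case $l>b$ is symmetric. Thus $\Sigma\le L\Omega(\sqrt{N\Sigma}+10N)$, which implies $2\pi\Omega\ge c_0/L$ with a numerical constant $c_0>0$.

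\emph{Counting.} Let $n^{(s)}$ consist of $N-K+s$ zeros, $K-2s$ ones and $s$ twos, with $0\le s\le N/8$. Along the segment from $n^{(0)}$ to $n^{(s)}$, the $s$ entries that rise and the $s$ entries that fall are separated by at least $N/12$ indices. Hence $E(n^{(s)})-E(n^{(0)})\ge sc_0/L$.

Any integer configuration $n$ of the sector with $\sum_j(n_j-1)_+\ge s$ majorizes $n^{(s)}$, as one checks by comparing $\sum_j(n_j-t)_+$ at each integer $t$. It therefore lies at least $sc_0/L$ above $n^{(0)}$. By the mirror argument, the same holds if $\sum_j(-n_j)_+\ge s$. Every $n\ne n^{(0)}$ satisfies one of these conditions with $s=1$, which proves the gap. For large $N$, an excitation energy $\Delta$ of order one forces both sums to be at most $\Delta L/c_0$. The entries outside $\{0,1\}$ then form two partitions of bounded size, and they determine $n$. This proves Eq.~(\ref{count}).

\end{document}
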